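\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\DeclareMathOperator{\PSL}{PSL} \DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\fix}{fix} \DeclareMathOperator{\diag}{diag}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PSiL}{\mathrm{P\Sigma L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title[Beauville structures for extensions of $\PSL_2(q)$]{Beauville Structures for Almost Simple Groups with Socle $\PSL_2(q)$}
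\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the types of unmixed Beauville structures for all but finitely
many almost simple groups with socle $\PSL_2(q)$, extending the theorems of
Garion on $\PSL_2(q)$ and $\PGL_2(q)$. We also determine, for every $q$, which
of these groups admit an unmixed Beauville structure.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act faithfully on two curves $C_1,C_2$ of genus at least
two, so that each map $C_i\to C_i/G$ is a covering of $\mathbb{P}^1$ with three
branch points. If the diagonal action on $C_1\times C_2$ is free, the quotient is
a \emph{Beauville surface of unmixed type}. These surfaces were defined by
Catanese~\cite{Cat}. Bauer, Catanese and Grunewald~\cite{BCG05,BCG06} showed that
they correspond to the following data in $G$.

\begin{defn}
A \emph{generating triple} of $G$ is a triple $(x_1,x_2,x_3)$ with $x_1x_2x_3=1$
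and $\gen{x_1,x_2}=G$. Its \emph{type} is the triple $(r_1,r_2,r_3)$ of orders of
the $x_i$, and the type is \emph{hyperbolic} if $\sum 1/r_i<1$. An \emph{unmixed
Beauville structure of type $(\tau_1,\tau_2)$} is a pair of generating triples,
of types $\tau_1$ and $\tau_2$, such that no non-trivial power of an entry of the
first is conjugate to a power of an entry of the second.
\end{defn}

The last condition need only be tested on subgroups of prime order. Both types in
such a structure are hyperbolic~\cite{BCG05}.

Bauer, Catanese and Grunewald asked which groups occur, and which surfaces arise
from a given group~\cite[Question 7.7]{BCG06}. Every non-abelian finite simple
group except $A_5$ occurs~\cite{GLL,GM,FMP}; for $\PSL_2(q)$ see \cite{FJ,GP}. So
do the symmetric groups $S_n$ with $n\ge5$~\cite{BCG06,FG}, but Fairbairn
\cite{Fa2} points out that many almost simple groups do not. On the second
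question, Garion~\cite{Ga} found all the types for $\PSL_2(q)$ and $\PGL_2(q)$,
using the description of their generating triples in~\cite{Mac,LR1,LR2}. When
field automorphisms are present, generating triples containing an involution have
been counted for the twisted groups $M(q^2)$ in~\cite{EHS}, and for
$\PGaL_2(2^e)$ with $e$ prime in~\cite{FPS}.

Our aim is to extend Garion's characterization to the other almost simple groups
with socle $\PSL_2(q)$.

\subsection*{Beauville structures for the groups between $\PSL_2(q)$ and $\PGaL_2(q)$}
Throughout, $q=p^e\ge4$, $d=\gcd(2,q-1)$, $\Phi=\mathrm{Gal}(\F_q/\F_p)$, and
\[
S=\PSL_2(q),\quad H=\PGL_2(q),\quad \Gamma=\PGaL_2(q)=H\rtimes\Phi,\quad
\Gamma_0=\PSiL_2(q)=S\rtimes\Phi .
\]
Given $S\le G\le\Gamma$, put $f=|G:G\cap H|$, write $q=q_0^f$, and let
$\sigma\in\Phi$ be the map $a\mapsto a^{q_0}$. Garion's theorems are the case
$f=1$. We call $G$ \emph{standard} if $G=S\gen\sigma$, or if $f$ is odd and
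$G=H\gen\sigma$. Equivalently, $G\le\Gamma_0$ or $f$ is odd. We call $G$
\emph{special} if $p$ is odd, $e$ is even and $G\le\Gamma_0$.

\begin{theorem}\label{thm.types}
Let $S\le G\le\Gamma$ with $f>1$, and let $\tau_1,\tau_2$ be hyperbolic triples of
integers. If $G$ admits an unmixed Beauville structure of type $(\tau_1,\tau_2)$,
then $G$ is standard, and $\tau_1,\tau_2$ have markings
(Definition~\ref{def.mark}) with the following properties.
\begin{enumerate}
\item[(i)] Both markings are admissible (Definition~\ref{def.good}).
\item[(ii)] If $G$ is not special, the markings have no common label. If $G$ is
special, they have no common label other than $L_p$ and $F_2$, and if $F_2$ is
common then both markings are good.
\end{enumerate}
There is an effectively computable absolute constant $Q$ such that the converse
holds whenever $q>Q$.
\end{theorem}

\begin{defn}\label{def.mark}
Let $G$ be standard. A \emph{marking} of $(r_1,r_2,r_3)$ consists of
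factorizations $r_i=k_im_i$ and signs $\omega_i=\pm1$ such that:
\begin{enumerate}
\item[(M1)] $\lcm(k_i,k_j)=f$ for $i\ne j$, and if $f$ is even then exactly two of
the numbers $f/k_i$ are odd;
\item[(M2)] all $\omega_i$ equal $1$ if $G\le\Gamma_0$, and exactly two equal $-1$
otherwise;
\item[(M3)] with $q_i=q^{1/k_i}$, if $\omega_i=1$ then $m_i=p$ or $m_i$ divides
$(q_i\pm1)/d$, and if $\omega_i=-1$ then one of $(q_i\pm1)/m_i$ is an odd integer.
\end{enumerate}
For each $i$ and each prime $\ell\mid r_i$, the marking has the \emph{label}
$F_\ell$ if $\ell\nmid m_i$, and the label $L_\ell$ if $\ell\mid m_i$. The one
exception is that we write $L_2'$ instead of $L_2$ when $\omega_i=-1$ and
$m_i\equiv2\bmod4$.
\end{defn}

As in~\cite{Ga}, we use the least integers $a$ for which $\PGL_2(p^a)$,
respectively $\PSL_2(p^a)$, has an element of order $n$. We denote them by
$\mu(n)$ and $\nu(n)$. A divisibility condition containing $\pm$ means that it
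holds for at least one sign.

\begin{defn}\label{def.good}
A marking of a hyperbolic triple is \emph{admissible} unless, after permuting its
entries, it is excluded by the fourth column of Table~\ref{table}. An admissible
marking is \emph{good} unless it is excluded by the fifth column.
\end{defn}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|l|l|}
\hline
row & $(k_1,k_2,k_3)$ & $(m_1,m_2,m_3)$ & not admissible if & not good if\\
\hline\hline
1 & $(2,2,1)$ & $(1,m,n)$ & $\lcm(\mu(m),\mu(n))\ne e$; & $p$ odd, $m=3$, $n=5$;\\
 & & & or $p$ odd, $m=2$, $n=5$; & or $p$ odd, $m=3$,\\
 & & & or $p$ odd, $m=2$, $n\mid2(q_0\pm1)$; & \quad $2n\mid3(q_0\pm1)$\\
 & & & or $p=2$, $m=3$, $n\mid3(q_0\pm1)$ & \\
\hline
2 & $(3,3,1)$ & $(1,1,n)$ & $\nu(n)\ne e$; & --\\
 & & & or $p=2$, $n\mid q_0^2\pm q_0+1$ & \\
\hline
3 & $(3,3,3)$ & $(1,1,m)$ & $p=m=2$ & --\\
\hline
4 & $(2,4,4)$, $(2,3,6)$ & $(1,1,m)$ & always & --\\
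\hline
5 & $(4,4,1)$ & $(1,1,n)$ & $p=2$, $\mu(n)\mid e/2$ & $\mu(n)\mid e/2$\\
\hline
6 & $(2,3,6)$ & $(1,m,1)$ & $m=2$; or $p=2$, $\nu(m)\mid e/6$ & $\nu(m)\mid e/6$\\
\hline
7 & $(2,8,8)$, $(2,5,10)$ & $(1,1,1)$ & $p=2$ & always\\
\hline
\end{tabular}
\medskip
\caption{The exceptional markings}\label{table}
\end{table}

Every prime divisor of $f$ divides two entries of each type. So for $f>1$ the two
types are never coprime, whereas for $\PSL_2(q)$ they are coprime away from $p$.

\begin{example}
Let $G=\PSiL_2(p^2)$, where $p\equiv\pm2\bmod5$ is large. The only marking of
$(2,6,5)$ is admissible but not good. By Theorem~\ref{thm.types}, the types
$\bigl((2,6,5),(4,4,4)\bigr)$ and $\bigl((6,6,5),(2p,2p,p)\bigr)$ occur for $G$,
and the type $\bigl((2,6,5),(2p,2p,p)\bigr)$ does not.
\end{example}

\begin{rem}
Some lower bound on $q$ is needed for the converse. For $\PSiL_2(9)\cong S_6$ the
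type $\bigl((4,4,5),(6,6,3)\bigr)$ satisfies (i) and (ii). It would give curves of
genera $109$ and $121$, and this pair is absent from the Beauville genus spectrum
of $S_6$, found in~\cite{FGJ} (see also~\cite{Fa1}). We do not determine the
finite list of groups for which the converse fails.
\end{rem}

Our second result has no restriction on $q$.

\begin{theorem}\label{thm.exist}
Let $S\le G\le\Gamma$ with $G\not\cong A_5$. Then $G$ admits an unmixed Beauville
structure if and only if the following hold.
\begin{enumerate}
\item[(i)] Every prime divisor of $f$ divides $q_0(q_0^2-1)$.
\item[(ii)] If $G\not\le\PSiL_2(q)$ then $\gcd(f,2p)=1$.
\item[(iii)] If $f$ is odd and divisible by $p$, then $f$ is coprime to $q_0-1$ or
to $q_0+1$.
\end{enumerate}
\end{theorem}

\begin{example}
The group $\PGaL_2(2^e)$ admits an unmixed Beauville structure if and only if
$e=2^a3^b$. For odd $p$, the group $\PGaL_2(p^e)$ admits one if and only if $e$ is
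odd and all its prime divisors divide $p^2-1$. The group $\PSiL_2(11^{165})$
satisfies (i) and (ii) but admits none, while $\PSiL_2(11^{330})$ admits one.
\end{example}

The proofs combine Macbeath's trace method~\cite{Mac}, Shintani
descent~\cite{Sh} and Scott's inequality~\cite{Sc} with the method of counting
triples by characters and discarding those in proper subgroups, as
in~\cite{LS,GLL}. The use of the two unipotent classes to separate two triples
comes from~\cite{Ga}; here it is also applied to field involutions. In each row of
Table~\ref{table}, the kernel of the map from the triangle group onto
$G/(G\cap H)$ has a signature in Singerman's list of non-maximal Fuchsian
groups~\cite{Si}. This explains the table, but is not used in the proofs.

\subsection*{Organization}
Section~\ref{sect.pre} collects facts on the elements, subgroups and characters of
$\Gamma$. Section~\ref{sect.tri} decides which markings come from generating
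triples. Theorems~\ref{thm.types} and~\ref{thm.exist} are proved in
Section~\ref{sect.beau}.

\section{Preliminaries}\label{sect.pre}

\subsection{Group elements}
For $x\in\Gamma$ let $k(x)$ be the order of $xH$ and let $m(x)$ be the order of
$x^{k(x)}$, so that $x$ has order $k(x)m(x)$. Let $\fix(x)$ be the number of fixed
points of $x$ on the projective line over $\F_q$. Let
$\omega\colon\Gamma\to\{\pm1\}$ be the homomorphism with kernel $\Gamma_0$. Since
$\Gamma/S$ is abelian, $H$ normalizes $G$.

A non-trivial element of $H$ is \emph{split}, \emph{unipotent} or \emph{non-split}
according as it has $2$, $1$ or $0$ fixed points. Its centralizer in $H$ then has
order $q-1$, $q$ or $q+1$, except that the order is doubled for involutions when
$q$ is odd.

\begin{lemma}[Shintani descent]\label{lem.sh}
Let $\varphi\in\Phi$ have order $k$ and fixed field $\F_{q'}$. There is a bijection
between the $H$-classes in $H\varphi$ and the classes of $\PGL_2(q')$ with the
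following properties. If $x$ corresponds to $u$, called a \emph{norm} of $x$, then:
\begin{enumerate}
\item[(a)] $x^k$ is $H$-conjugate to $u$, and $\omega(x)=1$ if and only if
$u\in\PSL_2(q')$;
\item[(b)] $|C_H(x)|=|C_{\PGL_2(q')}(u)|$;
\item[(c)] $\fix(x)=q'+1$ if $u=1$, and otherwise $\fix(x)$ is at most the number of
fixed points of $u$ over $\F_{q'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\cite[\S2]{Sh}, the map $g\varphi\mapsto(g\varphi)^k$ induces a bijection from
the $\GL_2(q)$-classes in $\GL_2(q)\varphi$ to the classes of $\GL_2(q')$, and it
preserves centralizer orders. (Taking powers reduces to the case where $\varphi$ is
$a\mapsto a^{q'}$.) On scalars and on determinants it is the field norm, which is
surjective. This gives the bijection, (a) and (b). If $u=1$ then $x$ is conjugate
to $\varphi$. In general, a line fixed by $g\varphi$ is an eigenline of
$(g\varphi)^k$ with eigenvalue in $\F_{q'}$. This gives (c).
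\end{proof}

When $e$ is even, we write $\iota$, or $a\mapsto\bar a$, for the involution of
$\Phi$. The involutions of $\Gamma\setminus H$ are the $H$-conjugates of $\iota$,
and we call them \emph{field involutions}.

Suppose that $p$ is odd and $e$ is even. Then $C_H(\iota)=\PGL_2(\sqrt q)\le S$, so
the field involutions form two $S$-classes. So do the unipotent elements, and all
non-trivial powers of a unipotent element are $S$-conjugate. In both cases the two
classes are preserved by $\Gamma_0$ and interchanged by $H\setminus S$. We give the
\emph{sign} $\ep=1$ to the classes of $\iota$ and of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and the sign $\ep=-1$
to the other two classes.

\begin{lemma}\label{lem.sign}
Let $p$ be odd and $e$ even.
\begin{enumerate}
\item[(a)] The preimages in $\SL_2(q)\iota$ of a field involution of sign $\ep$ have
square $\ep$.
\item[(b)] A unipotent element and a field involution which commute have the same
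sign.
\item[(c)] If $w\in\PGL_2(\sqrt q)$ is an involution, then $w\iota$ has sign $-1$ if
and only if $w\in\PSL_2(\sqrt q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be a non-square. The conjugate of $\iota$ by $\diag(a,1)$ has the preimage
$\diag(b,b^{-1})\iota$, where $b=a^{(1-\sqrt q)/2}$ and $b\bar b=-1$. This proves
(a). For (b), conjugate the involution to $\iota$; the unipotent element then lies
in $\PGL_2(\sqrt q)$ and has sign $1$. In (c), a preimage $W\in\SL_2(q)$ of $w$ has
$W^2=-1$, and $\bar W=W$ or $-W$ according as $w\in\PSL_2(\sqrt q)$ or not. Now
apply (a).
\end{proof}

We give a subgroup of prime order $\ell$ the label $L_\ell$ if it lies in $S$, the
label $L_2'$ if it lies in $H$ but not in $S$, and the label $F_\ell$ otherwise.

\begin{lemma}\label{lem.labels}
Let $G$ be standard.
\begin{enumerate}
\item[(a)] The subgroups of $G$ with a given label form a single class, except when
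$G$ is special and the label is $L_p$ or $F_2$. In those cases there are two
classes, distinguished by their signs.
\item[(b)] If $(x_1,x_2,x_3)$ is a generating triple, then $k(x_i),m(x_i),\omega(x_i)$
form a marking of its type. The labels of this marking are those of the subgroups
of prime order of the groups $\gen{x_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For subgroups of $H$, part (a) is well known; see~\cite[\S\S3.4, 3.5, 4.2]{Ga}. A
subgroup with label $F_\ell$ is $H$-conjugate to the subgroup of order $\ell$ of
$\Phi$, which is centralized by $\PGL_2(q^{1/\ell})$. If $\ell$ is odd or $q$ is
even, this centralizer supplements $S$ in $H$, so there is one $S$-class. If
$\ell=2$ and $q$ is odd, then $f$ is even and $G$ is special.

Condition (M1) says exactly that the $k_i$ are the orders of three elements with
product $1$ which generate a cyclic group of order $f$ (cf.~\cite{Ha}). Condition
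(M3) says that $m_i$ is the order of an element of $\PSL_2(q_i)$, respectively of
$\PGL_2(q_i)\setminus\PSL_2(q_i)$. So (b) follows from Lemma~\ref{lem.sh}; note that
$\omega_i=-1$ occurs only with $k_i$ odd.
\end{proof}

\subsection{Subgroups}
\begin{lemma}\label{lem.sub}
A subgroup of $\Gamma$ which does not contain $S$ lies in an $H$-conjugate of one of
the following groups $K$:
\begin{enumerate}
\item[(1)] the stabilizer of a point;
\item[(2)] the normalizer of a cyclic subgroup $T\le H$ of order $q-1$ or $q+1$;
\item[(3)] $\PGL_2(q^{1/\ell})\rtimes\Phi$, where $\ell$ is a prime dividing $e$;
\item[(4)] one of at most three groups $K$ with $K\cap H\cong S_4$ or $A_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the subgroup, and apply Dickson's classification~\cite{Di} to its normal
subgroup $L\cap H$. If $L\cap H=1$, then $L$ is generated by an element of norm $1$
and fixes a point. If $L\cap H$ has a non-trivial normal $p$-subgroup, then $L$
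fixes the unique fixed point of that subgroup. If it has a non-trivial
characteristic cyclic $p'$-subgroup, we are in (2). If it is a subfield group, its
normalizer lies in a group as in (3). Otherwise $p$ is odd and $L$ normalizes a
four-group or a group $A_5$ with $p\neq5$, which gives (4).
\end{proof}

\subsection{Traces}\label{sect.traces}
Call $(t_1,t_2,t_3)\in\F_q^3$ \emph{singular} if
$\kappa=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4$ is zero. If $t_1=a+a^{-1}$ and
$t_2=b+b^{-1}$, this means that $t_3=\xi+\xi^{-1}$ with $\xi=ab$ or $\xi=a/b$.
By~\cite[Theorems 1--3]{Mac}, every triple in $\F_q^3$ has the form
$(\tr A,\tr B,\tr AB)$ with $A,B\in\SL_2(q)$. If it is singular, $\gen{A,B}$ is
soluble. Otherwise $\gen{A,B}$ is absolutely irreducible, and $(A,B)$ is unique up
to conjugacy in $\GL_2(q)$. The commutator of $A$ and $B$ has trace $\kappa+2$.

If $t$ is the trace of a matrix in $\SL_2(q)$ whose image in $S$ has order $n$, then
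$t^2$ and $t$ have degrees $\mu(n)$ and $\nu(n)$ over $\F_p$.

\subsection{Characters}
Let $X\gen\sigma$ be a split extension of a finite group $X$ by a cyclic group.
Extend each $\sigma$-invariant irreducible character $\chi$ of $X$ to
$X\gen\sigma$. Let $C_i=x_i^X$, for $i=1,2,3$, be $X$-classes whose cosets have
product $1$ and generate $X\gen\sigma/X$. By Frobenius' formula, the number of
triples in $C_1\times C_2\times C_3$ with product $1$ is
\begin{equation}\label{eq.frob}
N=\frac{|C_1||C_2||C_3|}{|X|}\,\Theta,\qquad
\Theta=\sum_\chi\frac{\chi(x_1)\chi(x_2)\chi(x_3)}{\chi(1)} .
\end{equation}
Indeed, the class sums commute with $X$. So their product vanishes in an
irreducible representation of $X\gen\sigma$ unless its restriction to $X$ is
irreducible, and in that case each class sum acts as a scalar. The number of terms
in $\Theta$ is the number of $X$-classes in $X\sigma$, and orthogonality on a coset
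gives
\begin{equation}\label{eq.orth}
\sum_\chi|\chi(x)|^2\le|C_X(x)|\qquad(x\in X\gen\sigma).
\end{equation}

\begin{lemma}\label{lem.char}
Let $X=S$ or $H$. Then $\Theta$ has at most $2q_0+4$ terms. Let $\chi$ be one of the
non-linear characters in this sum.
\begin{enumerate}
\item[(a)] We have $\chi(1)\ge(q-1)/2$. For $1\ne z\in X$ we have
$|\chi(z)|\le2\chi(1)/(q-1)$, unless $z$ is unipotent and $\chi(1)=(q\pm1)/2$.
\item[(b)] If $m(x)=1$ then $|\chi(x)|\le q^{1/k(x)}+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem.sh}, and (a) from the character tables.
In (b), $x$ is $H$-conjugate to an element of $\Phi$. So it normalizes a Sylow
$p$-subgroup $U$ of $X$ and fixes exactly $q^{1/k(x)}$ linear characters of $U$. In
$\chi|_U$ the trivial character has multiplicity at most $2$, and the others have
multiplicity at most $1$. Only the isotypic components fixed by $x$ contribute to
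$\chi(x)$.
\end{proof}

\section{Hyperbolic triangle groups and extensions of $\PSL_2(q)$}\label{sect.tri}

This section proves the following proposition. By \emph{the} unipotent elements and
field involutions of a triple we mean those which are powers of its entries.

\begin{prop}\label{prop.main}
Let $G$ be standard with $f>1$, and fix a marking of a hyperbolic triple.
\begin{enumerate}
\item[(a)] If the marking comes from a generating triple, then it is admissible. If
moreover $G$ is special and the marking is not good, then this triple has field
involutions of both signs.
\item[(b)] If the marking is admissible and $q$ exceeds an absolute constant $Q$,
then it comes from a generating triple. If $G$ is special, the triple can be chosen
so that all its unipotent elements have a common sign, which is shared by all its
field involutions if the marking is good.
\end{enumerate}
\end{prop}

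The order of the entries does not matter, because the moves
$(x,y,z)\mapsto(y,z,x)$ and $(x,y,z)\mapsto(y,y^{-1}xy,z)$ permute the three classes
arbitrarily. We may also conjugate a triple by an element of $H\setminus S$, which
reverses all signs.

\subsection{Rows 1 and 2}
\subsubsection*{Row 1}
Here $G=S\gen\iota$, $q=q_0^2$, $m\ge2$ and $n\ge3$. Up to $H$-conjugacy, a triple
with this marking is $(\iota,(z\iota)^{-1},z)$, where $z$ is the image of some
$Z\in\SL_2(q)$. It generates $G$ if and only if $R=\gen{z,\bar z}$ equals $S$. Put
$t=\tr Z$ and $s=\tr Z\bar Z\in\F_{q_0}$. These are traces of elements of orders $n$
and $m$. If $p$ and $m$ are odd, Lemma~\ref{lem.sign}(a) shows that the two field
involutions have the same sign if and only if $(Z\bar Z)^m=1$.

Every $t\in\F_q$ and $s\in\F_{q_0}$ with $(t,\bar t,s)$ non-singular arise in this
way. Indeed, a pair $(A,B)$ with these traces is conjugate to $(\bar B,\bar A)$. So
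some $x\in H\iota$ interchanges $A$ and $B$. Then $x^2=1$ by irreducibility, and we
conjugate $x$ to $\iota$.

The field $E=\F_p(t^2,s^2)$ has degree $\lcm(\mu(m),\mu(n))$. Suppose that
$E\ne\F_q$. Then either $E\subseteq\F_{q_0}$, or $[\F_q:E]$ is odd and
$t,\bar t,s\in E$. In both cases $t^2,\bar t^2,s^2,t\bar ts$ lie in a proper
subfield. The squared trace of any word in $Z,\bar Z$ is an integer polynomial in
these four quantities, so $R\ne S$.

Assume from now on that $E=\F_q$. Since $\mu(m)\mid e/2$, we have $n\nmid q_0\pm1$,
$n\ne p$ and $n>4$. The sign of $Z$ is irrelevant, so we may write
$t=\lambda+\lambda^{-1}$ with $\lambda$ of order $dn$. The singular values of $s$
are $\xi+\xi^{-1}$ with $\xi=\lambda^{q_0\pm1}$. They differ from $\pm2$, and are
traces of elements of orders $n/\gcd(n,q_0\pm1)$. These two orders cannot both equal
$m$. Otherwise $m\mid n\mid2m$, so both greatest common divisors are at most $2$; but
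$m$ divides one of them, and hence $n\mid4$.

Consider the traces $s$ of the matrices in $\SL_2(q_0)$ whose images have order $m$.
If $m$ is odd, keep only those of matrices of order $m$. For $m=p$ the value $s=2$
is non-singular. For $m\ne p$ there are at least two values, and so a non-singular
one, except in the following three cases, where there is just one value:
\begin{itemize}
\item $p$ odd, $m=2$, $s=0$, which is singular if and only if $n\mid2(q_0\pm1)$;
\item $p=2$, $m=3$, $s=1$, which is singular if and only if $n\mid3(q_0\pm1)$;
\item $p>3$, $m=3$, $s=-1$, which is singular if and only if $2n\mid3(q_0\pm1)$.
\end{itemize}
(For $p=3$ the last divisibility cannot hold.) In the last case, if $s=-1$ is
singular then $s=1$ is not, and $s=1$ gives field involutions of opposite signs.

Let $s$ be non-singular. Then $R$ is absolutely irreducible. It is not dihedral,
since both generators have order $n>2$, and it lies in no proper subfield group,
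since $E=\F_q$. So $R=S$, except possibly when $n=5$, $m\in\{2,3\}$ and $e=2$. In
that case let $p$ be odd. Then $t\bar t=-1$, $t^2+\bar t^2=3$ and
$\tr Z\bar Z^{-1}=-1-s$. If $s\in\{0,-1\}$, then $z\bar z$ and $z\bar z^{-1}$ have
orders $2$ and $3$ in some order, and $(z\bar z)^{-1}z\bar z^{-1}=\bar z^{-2}$ has
order $5$. Thus $R\cong A_5\not\cong S$. If $s=1$ and $p>5$, then $\kappa=1$ and
$z\bar z^{-1}$ has order $p$, so $R=S$.

Together with Lemma~\ref{lem.sign}(b), which is needed when $m=p$, this proves
Proposition~\ref{prop.main} for row 1.

\subsubsection*{Row 2}
Here $G=S\gen\sigma$ and $f=3$. Lift $x_1$ and $x_2$ to elements
$\tilde x_1,\tilde x_2$ of order $3$ in $\SL_2(q)\gen\sigma$, and put
$A=(\tilde x_1\tilde x_2)^{-1}$. Let $B$ and $C$ be the conjugates of $A$ by
$\tilde x_1$ and $\tilde x_1^2$. Then $ABC=1$, and the traces are
$(t,t^\varphi,t^{\varphi^2})$, where $x_1\in S\varphi$. The triple generates $G$ if
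and only if the image $R$ of $\gen{A,B}$ is $S$. This requires $\nu(n)=e$.

Conversely, suppose that $(t,t^\varphi,t^{\varphi^2})$ is non-singular, and let
$ABC=1$ with these traces. By uniqueness, some $x_1\in H\varphi$ permutes $A,B,C$
cyclically. Then $x_1^3=1$ and $(Ax_1)^3=1$, so we obtain a triple with the given
marking. If $\nu(n)=e$, then $n\ge7$ and $R$ is a subfield group. The only proper
one with elements of order $n$ could be $\PGL_2(\sqrt q)$. But then $A,B,C$ would all
lie outside $\PSL_2(\sqrt q)$, contradicting $ABC=1$. So $R=S$.

If $p$ is odd, then one of $\pm t$ gives a non-singular triple, since $t\ne0$. Let
$p=2$. Write $q\equiv\theta\bmod n$ with $\theta=\pm1$, and put $\rho=\theta q_0$, so
that $\rho^3\equiv1\bmod n$. The triple is singular if and only if
$1\pm\rho\pm\rho^2\equiv0\bmod n$ for some signs. Unless both signs are positive,
multiplying by $\pm\rho^j$ gives $1+\rho-\rho^2\equiv0$. Adding this to its multiple
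by $\rho$ gives $2\rho\equiv0$, which is impossible. So the triple is singular
exactly when $n\mid q_0^2\pm q_0+1$. This settles row 2.

\subsection{Obstructions in rows 3 to 7}
We complete the proof of Proposition~\ref{prop.main}(a).

In row 3, put $a=x_1x_2^{-1}$ and $b=x_2^{-1}x_1$. As $x_1^3=x_2^3=1$, the group
$\gen{a,b}\le S$ is normal of index $3$ in $\gen{x_1,x_2}$, and $ab^{-1}a^{-1}b$ is
conjugate to $x_3^3$. If $p=m=2$, this commutator has trace $2$. So $\gen{a,b}$ is
soluble by \S\ref{sect.traces}.

In rows 4 to 7, $f$ is even and $G\le\Gamma_0$. Let $V$ be the space of hermitian
$2\times2$ matrices over $\F_q$. We let $g\in\SL_2(q)$ act by
$M\mapsto gM\bar g^{T}$, and $\Phi$ act on the entries. Then $V$ is an absolutely
irreducible $S$-module of dimension $4$ over $\F_{\sqrt q}$, and a $G$-module of
dimension $2f$ over $\F_{q_0}$. We need two facts about dimensions over
$\F_{\sqrt q}$. When $p=2$, all signs below are taken to be $1$.
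\begin{itemize}
\item If $x$ is a field involution of sign $\ep$, then $\ep x$ has a fixed space of
dimension $3$. This is checked on the representatives $\iota$ and
$\diag(b,b^{-1})\iota$ used in Lemma~\ref{lem.sign}.
\item If $1\ne z\in S$ has a preimage $Z$ with $\tr\bar Z=s\tr Z$, where $s=\pm1$,
then $sz$ has a fixed space of dimension $2$. Indeed, over $\F_q$ this is the space of
intertwiners between two similar non-scalar $2\times2$ matrices.
\end{itemize}
Let $\delta(sx)$ be the dimension over $\F_{q_0}$ of the fixed space of $sx$, where
$x\in G$ and $s=\pm1$. With $k=k(x)$, Galois descent gives
\[
\delta(sx)=\frac fk\dim_{\F_{\sqrt q}}V^{(sx)^{k/2}}\quad(k\text{ even}),\qquad
\delta(sx)=\frac f{2k}\dim_{\F_{\sqrt q}}V^{(sx)^{k}}\quad(k\text{ odd}).
\]

Let $(x_1,x_2,x_3)$ generate $G$, and let $s_i=\pm1$ have product $1$. The group
generated by the $s_ix_i$ contains $S$, so it fixes no non-zero vector in $V$ or in
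its dual. Scott's inequality~\cite[Theorem 1]{Sc} then states that
$\sum\delta(s_ix_i)\le2f$. Write $\ep_i$ for the sign of the field involution in
$\gen{x_i}$. Each line of the following table violates the inequality.
\[
\begin{array}{c|c|l|c|c}
\text{row}&(k_1,k_2,k_3)&\text{assumption}&(s_1,s_2,s_3)&\text{dimensions}\\ \hline
4&(2,4,4)&\ep_2=1&(\ep_1,1,\ep_1)&6+3>8\\
4&(2,3,6)&\ep_1=1&(1,1,1)&9+4>12\\
5&(4,4,1)&\ep_1=\ep_2=1,\ \mu(n)\mid e/2&(s,1,s)&3+3+4>8\\
6&(2,3,6)&\ep_1=\ep_3=1,\ \nu(m)\mid e/6&(1,1,1)&9+2+3>12\\
6&(2,3,6)&\ep_1=1,\ m=2&(1,\ep_3,\ep_3)&9+2+3>12\\
7&(2,8,8)&\ep_1=\ep_2=\ep_3=1&(1,1,1)&12+3+3>16\\
7&(2,5,10)&\ep_1=\ep_3=1&(1,1,1)&15+4+3>20
\end{array}
\]
In row 5, the sign $s$ is chosen so that $\tr\bar Z=s\tr Z$ for a preimage $Z$ of
$x_3$. Since conjugation by $H\setminus S$ reverses all signs, part (a) follows.

\subsection{Counting triples}\label{sect.count}
We now prove Proposition~\ref{prop.main}(b) for an admissible marking outside rows 1
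to 3. All implied constants are absolute and effectively computable, and $o(1)$
refers to $q\to\infty$, uniformly in $p$, $f$ and the marking. Put
\[
I=\{i:m_i=1\},\qquad a_i=\frac1{k_i},\qquad
\gamma_i=\begin{cases}3a_i&(i\in I)\\a_i&(i\notin I),\end{cases}\qquad
D=3-\gamma_1-\gamma_2-\gamma_3 .
\]
By (M1), we can order the entries so that one of the following holds.
\begin{enumerate}
\item[(A)] $k=(f,f,1)$, $3\notin I$ and $f\ge|I|+2$. Here $D=2-(2+2|I|)/f$.
\item[(B)] $k=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $|I|\le2$. If $|I|=2$, then
$f\ne3$ and the index $i\notin I$ has $a_i\ge2/f$. Here $D=2\sum_{i\notin I}a_i$.
\item[(C)] $k=(2,f/2,f)$ with $10\le f\equiv2\bmod4$; or $k=(2,f,f)$ with
$8\le f\equiv0\bmod4$; or $3\le k_1\le k_2\le k_3$ with $k_3\ge5$ and
$\sum a_i\le2/3$. Here $\sum a_i\le4/5$, $\sum a_i+1/f\le9/10$ and
$D\ge3-3\sum a_i$.
\end{enumerate}
In all three cases
\begin{equation}\label{eq.ineq}
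D\ge\frac12,\qquad\min_i\gamma_i\le\frac34,\qquad
\sum_{i\in I}a_i+\frac1f\le\frac9{10}.
\end{equation}

Let $X=S$ if $G$ is special, and $X=H$ otherwise. Choose $\varphi_i\in\gen\sigma$ of
orders $k_i$ with product $1$. By Lemma~\ref{lem.sh} there are $X$-classes
$C_i=x_i^X\subseteq H\varphi_i$ with the given marking, and
$|C_X(x_i)|\asymp q^{\gamma_i}$. Their cosets generate $G/S$.

If $G$ is special, we also prescribe signs. For a good marking we take all signs to
be $1$, which is possible by Lemma~\ref{lem.sign}(b). A marking which is not good
lies in rows 5 to 7, and at most one of its entries has $m_i=p$. In that case we give
opposite signs to the field involutions of the two entries with $f/k_i$ odd.

In the next lemma we may change the sign of $x_3$ when $x_3$ is unipotent, no other
entry has $m_i=p$, and either $f=3$ or the marking is in row 5. This does not affect
the requirements of Proposition~\ref{prop.main}(b): if $f=3$ there are no field
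involutions, and a marking in row 5 with $n=p$ is not good.

\begin{lemma}\label{lem.N}
For large $q$ we can arrange that $\Theta\ge1/4$. Hence $N\gg|H|q^D$.
\end{lemma}
\begin{proof}
Each linear character of $X$ contributes $1$. Put $b_i=q_i$ for $i\in I$ and
$b_i=q_i^{1/2}$ for $i\notin I$. By \eqref{eq.orth} and Lemma~\ref{lem.char}, we have
$|\chi(x_i)|\ll b_i$. Also $(\sum_\chi|\chi(x_i)|^2)^{1/2}$ is $O(b_iq_0^{1/2})$ for
$i\in I$ and $O(b_i)$ for $i\notin I$.

In cases (B) and (C), apply the Cauchy--Schwarz inequality to two entries, as many of
them as possible outside $I$. The non-linear characters contribute
\[
\ll q^{-1}b_1b_2b_3\,q_0^{\max(|I|-1,0)/2}\le q^{-1/12}.
\]

In case (A), apply it to $x_1$ and $x_2$, and apply Lemma~\ref{lem.char}(a) to $x_3$.
This bounds the contribution by $O(q_0^{1+|I|}/q)=O(q^{-1/4})$, apart from the two
characters $\chi_\pm$ of degree $(q+1)/2$ when $G$ is special and $x_3$ is unipotent.

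Choose the extensions of $\chi_\pm$ so that $\alpha=\chi_++\chi_-$ is induced from a
linear character of a point stabilizer in $G$, and put $\eta=\chi_+-\chi_-$. Write
$\alpha_i,\eta_i$ for the values at $x_i$. Then $|\alpha_i|\le\fix(x_i)$,
$\alpha_3=1$ and $\eta_3=\pm\sqrt q$. The two characters contribute
\[
\frac{\alpha_1\alpha_2+\eta_1\eta_2}{2(q+1)}+
\frac{(\alpha_1\eta_2+\eta_1\alpha_2)\eta_3}{2(q+1)} .
\]
The first term is $o(1)$. For $|I|=0,1,2$, the bracket in the second term is
$O(q_0^{1/2})$, $O(q_0^{3/2})$, $O(q_0^2)$ respectively. So the second term is $o(1)$
unless $(f,|I|)=(3,1)$ or $(4,2)$.

In these two cases, if $x_3$ is the only entry with $m_i=p$, we choose its sign so
that the second term has non-negative real part. Otherwise $f=3$, and we may assume
that $m_1=1$ and $m_2=p$. Then $|\alpha_1|\le q_0+1$, $|\eta_2|^2\le2q_0$ by
\eqref{eq.orth}, and $\eta_1\alpha_2\ll q_0$. So the second term has absolute value at
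most $1/\sqrt2+o(1)$.
\end{proof}

\begin{lemma}\label{lem.bad}
Among these $N$ triples, $O(|H|q^{D-1/14}\log q)$ fail to generate $G$.
\end{lemma}
\begin{proof}
A triple which fails lies in a conjugate of a group $K$ from Lemma~\ref{lem.sub}. We
say that $K$ has \emph{exponent} $E$ and \emph{gap} $D-E$ if its conjugates contain
$O(|H|q^E)$ of the triples. There are $O(\log q)$ groups $K$, so it suffices to show
that each has gap at least $1/14$.

Put $K_0=K\cap H$ and $\pi_i=|K\cap x_i^H|/|K_0|$, so that $\pi_i\le1$. Two entries
determine a triple, so the conjugates of $K$ contain at most
\begin{equation}\label{eq.crude}
|H|\,|K_0|\,\pi_i\pi_j\qquad(i\ne j)
\end{equation}
triples. In particular, the groups in (4) have exponent $0$.

\emph{Point stabilizers.} Here $K_0$ is the affine group of $\F_q$. It has $q_0-1$
invariant linear characters and one non-linear character, of degree $q-1$. The latter
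extends to $x\mapsto\fix(x)-2$. Hence the sums $\Theta$ for $K_0$ are $O(q_0)$. Since
$|K\cap x_i^H|=|x_i^H|\fix(x_i)/(q+1)$, formula \eqref{eq.frob} bounds the number of
triples with a common fixed point by a constant times
\[
\frac{\prod_i|x_i^H|}{|H|}\cdot\frac{q_0}{q+1}\prod_i\fix(x_i).
\]
By Lemma~\ref{lem.sh}(c) and \eqref{eq.ineq}, the gap is at least $1/10$.

\emph{Normalizers of tori.} We claim that $\pi_i\ll q^{-a_i}$ if $m_i\ne2$. Let
$x\in K\cap x_i^H$ and $k=k_i$. Then $x^k$ is one of at most two given elements of $T$.
After replacing the class by a power prime to $|\Gamma|$, we may assume that $x$ acts
on $T$ as $t\mapsto t^j$ with $j=\pm q_i$. Then $(tx)^k=t^cx^k$, where
$c=1+j+\dots+j^{k-1}$ and $0<|c|\le2q/q_i$. The map $t\mapsto t^c$ has fibres of size
at most $|c|$, and the claim follows.

We now use \eqref{eq.crude} with $|K_0|\ll q$. In case (A) the gap is at least
$1-(2+|I|)/f$, which is at least $1/5$ if $f>|I|+2$. If $f=|I|+2$, some entry has
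$m_i>2$ because the type is hyperbolic, and the gap is at least $1/4$. In cases (B)
and (C) with $|I|\le2$, the gap is at least
$2-\sum a_i-\sum_{i\in I}a_i\ge1/10$. If $|I|=3$, we are in case (C), and it is at
least $2-2\sum a_i-a_3\ge1/5$.

\emph{Subfield groups.} Let $K_0=\PGL_2(q^{1/\ell})$. If $\ell\ge7$ then $E=3/7$
suffices, so let $\ell\le5$. For $x\in K\cap x_i^H$, let $x'$ be its image in
$\PGaL_2(q^{1/\ell})$. If $\ell\nmid k_i$, the norm $u'$ of $x'$ lies in
$\PGL_2(q_i^{1/\ell})$ and is $H$-conjugate to $x^{k_i}$. If $\ell\mid k_i$, it lies in
$\PGL_2(q_i)$, and $u'^\ell$ is $H$-conjugate to $x^{k_i}$. In each case there are
$O(1)$ possible classes for $u'$. By Lemma~\ref{lem.sh}(b),
\[
\pi_i\ll q^{-\beta_i},\qquad\text{where }
\beta_i=\gamma_i/\ell\ \text{ if }\ell\nmid k_i,\qquad
\beta_i=a_i\ \text{ if }\ell\mid k_i .
\]
So we may take $E=3/\ell-\beta_i-\beta_j$.

If $\ell$ is odd, then $\beta_i\ge\gamma_i/\ell$, so we may take
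$E=(D+\min\gamma_i)/3$. The gap is at least $1/12$ by \eqref{eq.ineq}.

If $\ell=2$ and $f$ is odd, the gap is $(D-\min\gamma_i)/2$. For $f=3$ we have
$D\ge2/3$ and $\min\gamma_i=1/3$. For $f\ge5$ we have $D\ge4/5$ and
$\min\gamma_i\le3/5$. So the gap is at least $1/10$.

Let $\ell=2$ and let $f$ be even. Put $\theta_i=\gamma_i-\beta_i$. The gap is
$\frac32-\theta_i-\theta_j-\gamma_l$, for any ordering $i,j,l$ of the indices.
\begin{itemize}
\item In case (A), take $l\in\{1,2\}$, outside $I$ if possible. The gap is
$1-(1+2|I|)/f$. This is at least $1/6$ unless $f=4$ and $|I|=2$.
\item In cases (B) and (C), take $l=3$. If $k_1\ge3$, then $\theta_1,\theta_2\le1/2$,
and either $k_3\ge8$ or $k=(3,6,6)$. The gap is at least $1/8$.
\item If $k_1=2$ and $1\notin I$, the gap is at least $1/4$.
\item If $k_1=2$ and $1\in I$, the gap is $\frac12-c/f$. Here $c=2|I|-1$ for
$k=(2,f,f)$, and $c=2|I|$ for $k=(2,f/2,f)$. It is at least $1/14$ unless $f\le2c$.
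\end{itemize}
The markings left over are exactly those with the patterns of rows 5, 6 and 7.

In row 5 with $\mu(n)\nmid e/2$, and in row 6 with $\mu(m)\nmid e/6$, some class
$x_i^H$ misses $K$. In all other cases $q$ is odd, by admissibility. Then our choice of
signs for the two entries $i,j$ with $f/k_i$ and $f/k_j$ odd is as follows:
$\ep_i\ep_j=-1$, except in row 6 with $\nu(m)\nmid e/6$, where $\ep_i\ep_j=1$. This
product is invariant under conjugation by $H$.

Consider such a triple $(x_1,x_2,x_3)$ in $K$, with image $(x_1',x_2',x_3')$ in
$\PGaL_2(\sqrt q)$, and let $\omega'$ be the analogue of $\omega$ for that group. The
field involution in $\gen{x_i}$ is $w_i\iota$, where $w_i=(x_i')^{k_i/2}$. Suppose
that $w_i$ and $w_j$ are both non-trivial. Lemma~\ref{lem.sign}(c) gives
\[
\ep_i\ep_j=\omega'(x_i')^{k_i/2}\,\omega'(x_j')^{k_j/2}.
\]
This is $1$ if $4\mid f$, and it is $\omega'(x_2')$ if $f=6$ or $10$. In the latter
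case the norm of $x_2'$ is an element of $\PGL_2(q_0)$ of order $m_2\ne2$. So
$\omega'(x_2')=1$ if and only if $\nu(m_2)\mid e/f$. In every case this contradicts
the choice of signs.

Hence we may assume that $w_i=1$. Then $x_i'$ has trivial norm, and $\beta_i$ can be
replaced by $3a_i$. If $k_i=2$, this gives $E=0$. Otherwise it gives $E=1/4$ in row 5,
where $D=1/2$; it gives $E=1/2$ in row 6, where $D=2/3$; and it gives $E=5/8$ for
$k=(2,8,8)$, where $D=3/4$.

Finally let $k=(2,5,10)$, with $w_1\ne1$ and $w_3=1$. Then $D=3/5$. The image triple
has $k$-values $(1,5,5)$ and $m$-values $(2,1,1)$. The estimate of case (A) in
Lemma~\ref{lem.N}, applied with $X=K_0$, shows that its sum $\Theta$ is $O(1)$. So
\eqref{eq.frob} gives $E=\frac32-\frac12-\frac3{10}-\frac3{10}=\frac25$.
\end{proof}

Lemmas~\ref{lem.N} and~\ref{lem.bad} prove Proposition~\ref{prop.main}(b) outside
rows 1 to 3. It remains to treat an admissible marking in row 3, where
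$G=S\gen\sigma$.

Put $m'=m$ if $m$ is odd and $m'=2m$ if $m$ is even. Then $m'\ge3$, and $m'$ is the
order of an element of $\PGL_2(q_0)$. By case (A), one of the groups $S\gen\sigma$,
$H\gen\sigma$ has a generating triple $(x,y,z)$ with $k$-values $(3,3,1)$ and
$m$-values $(1,m',2)$. The triple $(zxz,x,y^2)$ has product $1$ and the required
marking. It lies in $G$ and generates a subgroup of index at most $2$ in
$\gen{x,y}$, so it generates $G$. It has no field involutions and at most one entry
with $m_i=p$. This completes the proof of Proposition~\ref{prop.main}.

\section{Beauville structures for extensions of $\PSL_2(q)$}\label{sect.beau}

\subsection{Proof of Theorem~\ref{thm.types}}
\subsubsection*{The conditions are necessary}
Suppose first that $G$ is not standard, so that $q$ is odd, $f$ is even and
$G\not\le\Gamma_0$. In any generating triple, two entries have $\omega=-1$ and two
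entries have even $k$. So some entry $x$ has both properties. By Lemma~\ref{lem.sh},
$m(x)$ is even. Also $x^{k(x)}\in S$, since $k(x)$ is even. Thus $\gen x$ contains an
involution of $S$. As these involutions are all conjugate, $G$ has no unmixed
Beauville structure.

Now let $G$ be standard, and take the markings of the two triples in a structure.
They are admissible by Proposition~\ref{prop.main}(a). By Lemma~\ref{lem.labels},
they can share a label only if $G$ is special and the label is $L_p$ or $F_2$. If they
share $F_2$, each triple has field involutions of only one sign. So both markings are
good, again by Proposition~\ref{prop.main}(a).

\subsubsection*{The conditions are sufficient}
Let $q>Q$, and realize the two markings by generating triples as in
Proposition~\ref{prop.main}(b). If $G$ is special, conjugate by elements of $H$ so
that the common sign is $1$ for the first triple and $-1$ for the second. Then a
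shared label $L_p$ or $F_2$ represents different classes in the two triples, and no
other label is shared. By Lemma~\ref{lem.labels} we have an unmixed Beauville
structure. \qed

\subsection{Generating triples for all $q$}
The proof of Theorem~\ref{thm.exist} cannot use Proposition~\ref{prop.main}(b), which
needs $q>Q$. The next two lemmas replace it.

\begin{lemma}\label{lem.all}
Let $G$ be standard with $f>1$ and $q\ne4,9$, and put $X=G\cap H$. Let $C_1,C_2$ be
$X$-classes in mutually inverse cosets of $S$ which generate $G/S$, and suppose that
their elements have norms of order $m>1$. Let $z\in S$ have order $(q\pm1)/d$. If
$f=2$, assume that $m>2$ or $p=2$, and that $z$ or the norm of $C_1$ is non-split.
Then $G$ has a generating triple $(x_1,x_2,z)$ with $x_i\in C_i$.
\end{lemma}
\begin{proof}
Let $c$ bound $|C_X(x_i)|$ for $x_i\in C_i$, and put $F=\fix(x_1)\fix(z)$. By
\eqref{eq.frob}, \eqref{eq.orth} and Lemma~\ref{lem.char}(a), the proportion of
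$x_1\in C_1$ with $(zx_1)^{-1}\in C_2$ is at least
$\frac1c\bigl(1-\frac{2(c-1)}{q-1}\bigr)$.

The order of $z$ is prime to $p$ and exceeds both $5$ and $\sqrt q+1$. So by
Lemma~\ref{lem.sub}, if $\gen{x_1,z}\ne G$ then $x_1$ fixes a fixed point of $z$ or
normalizes the torus containing $z$. These events have proportions at most $F/(q+1)$
and $2c/(q(q-1))$ in $C_1$. It therefore suffices to check that
\[
\frac{2(c-1)}{q-1}+\frac{2c^2}{q(q-1)}+\frac{Fc}{q+1}<1 .
\]
By Lemma~\ref{lem.sh}, the pair $(c,F)$ is bounded by
\begin{itemize}
\item $(q_0+1,0)$ if $f=2$, in which case $q_0\ge4$;
\item $(2q_0+2,4)$ if $f\ge3$ and $q_0\ge4$;
\item $(4,4)$ or $(8,0)$ if $f\ge3$ and $q_0=3$;
\item $(2,2)$ or $(3,0)$ if $f\ge3$ and $q_0=2$.
\end{itemize}
In each case the left side decreases as $q_0$ or $f$ increases. It is less than $1$ at
the smallest values, which are $q=16$, $64$, $27$ and $8$ respectively.
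\end{proof}

\begin{lemma}\label{lem.large}
Let $G=S\gen\sigma$ with $q\ge2^{60}$. Take a marking with all $k_i\ge6$ and all
$m_i>2$, such that $m_2\mid q_2+1$. Let $C_1,C_2,C_3$ be $S$-classes with this marking
whose cosets have product $1$. Then $C_1\times C_2\times C_3$ contains a generating
triple.
\end{lemma}
\begin{proof}
The product of the three centralizer orders in $S$ is at most $8\sqrt q$. By
\eqref{eq.orth} and Lemma~\ref{lem.char}(a) we get $\Theta\ge1/2$, so
$N\ge|H|q^{5/2}/128$. The elements of $C_2$ fix no point. The other groups $K$ in
Lemma~\ref{lem.sub} number at most $5+\log_2q$, and each has $|K\cap H|\le q^{3/2}$. By
\eqref{eq.crude}, their conjugates contain at most $|H|q^{3/2}(5+\log_2q)<N$ of the
triples.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.exist}}
For $f=1$ the conditions hold trivially, and $G$ has an unmixed Beauville structure
by~\cite{FJ,GP,Ga}. So let $f>1$.

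\subsubsection*{The conditions are necessary}
By Theorem~\ref{thm.types}, $G$ is standard, and for each odd prime $\ell\mid f$ one of
the two markings lacks the label $F_\ell$. Call such a marking \emph{$\ell$-linear}.
In it, $\ell\mid k_i$ implies $\ell\mid m_i$. By (M1), in any marking and for any
primes $\ell,\ell'$ dividing $f$, some $i$ has $f/k_i$ prime to $\ell\ell'$.

(i) Let $\ell\mid f$ with $\ell\nmid2p$. In an $\ell$-linear marking,
$q_0^{f/k_i}\equiv\pm1\bmod\ell$ whenever $\ell\mid k_i$. So the order of $q_0$ in
$\F_\ell^*/\{\pm1\}$ divides $f$ and is prime to every prime $\ell'\mid f$. Hence
$\ell\mid q_0^2-1$.

(ii) Let $G\not\le\Gamma_0$. Then $p$ and $f$ are odd. If $p\mid f$, a $p$-linear
marking has two entries with $m_i=p$. These have $\omega_i=1$, contradicting (M2).

(iii) Let $f$ be odd and divisible by $p$, and suppose that $f$ has prime divisors
$\ell\mid q_0-1$ and $\ell'\mid q_0+1$. A $p$-linear marking has an entry with
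$p\ell\mid k_i$ and $m_i=p$. So it has the label $F_\ell$, and likewise $F_{\ell'}$.
The other marking is then both $\ell$-linear and $\ell'$-linear, so $\ell\ell'\mid m_i$
for some $i$. But $q_i$ is an odd power of $q_0$, so $\ell\mid q_i-1$ and
$\ell'\mid q_i+1$. This contradicts (M3).

\subsubsection*{The conditions are sufficient}
By (ii), $G$ is standard. If $q=4$ or $9$, then $G\cong S_5$ or $S_6$, and we
use~\cite{BCG06,FG}. Otherwise, write $[m;n]$ for a generating triple from
Lemma~\ref{lem.all} with $k$-values $(f,f,1)$ and $m$-values $(m,m,n)$. In each of the
following cases, Lemma~\ref{lem.labels} shows that the two triples given form an
unmixed Beauville structure.

\begin{enumerate}
\item \emph{$f$ is odd and $G=H\gen\sigma\not\le\Gamma_0$.} By (i) and (ii), each prime
$\ell\mid f$ divides exactly one of $q_0\pm1$, and $q_0\ge5$. Take
\[
[\,q_0-1;\,(q-1)/2\,]\quad\text{and}\quad[\,q_0+1;\,(q+1)/2\,].
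\]
The non-trivial powers which lie in $H$ are split for the first triple and non-split
for the second. Each label $F_\ell$ occurs in only one triple.

\item \emph{$f$ is odd, $G\le\Gamma_0$ and $p\nmid f$.} Then $q_0\ne3$. Take
\[
[\,(q_0-1)/d;\,(q-1)/d\,]\quad\text{and}\quad[\,(q_0+1)/d;\,(q+1)/d\,],
\]
replacing the first triple by $[\,2;\,q-1\,]$ when $q_0=2$. The labels are disjoint.

\item \emph{$f$ is odd, $G\le\Gamma_0$ and $p\mid f$.} By (i) and (iii), there is
$\theta=\pm1$ such that all prime divisors of $f$ other than $p$ divide $q_0+\theta$.
Choose $\theta=1$ if possible, so that $(q_0+\theta)/2>1$. Take
\[
[\,p;\,(q-\theta)/2\,]\quad\text{and}\quad[\,(q_0+\theta)/2;\,(q+\theta)/2\,].
\]
The first triple lacks $F_p$, and $F_p$ is the only label of the form $F_\ell$ in the
second. So the labels are disjoint.

\item \emph{$f$ is even.} Then $G\le\Gamma_0$. The first triple is
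$[\,p;\,(q+1)/d\,]$. Its labels are $L_p$, the $L_\ell$ with $\ell\mid(q+1)/d$, and the
$F_\ell$ with $p\ne\ell\mid f$.

For the second triple, use (i) to write $f=f_0gh$. Here the prime divisors of $f_0$
divide $2p$, the numbers $g$ and $h$ are odd, the prime divisors of $g$ divide
$q_0-1$, and those of $h$ divide $q_0+1$. If $g=1$, take
$[\,(q_0+1)/d;\,(q-1)/d\,]$. If $g>1=h$, take $[\,(q_0-1)/d;\,(q-1)/d\,]$; here
$f\ge6$ and $(q_0-1)/d\ge3$. If $g,h>1$, then $q\ge4^{30}$, and we apply
Lemma~\ref{lem.large} with
\[
(k_1,k_2,k_3)=(f_0g,\ f_0h,\ gh),\qquad
(m_1,m_2,m_3)=\Bigl(\frac{q_0^h-1}d,\ \frac{q_0^g+1}d,\ \frac{q_0^{f_0}-1}d\Bigr).
\]
In all three subcases each $m_i$ divides $(q-1)/d$, and each prime $\ell\nmid2p$
dividing $k_i$ also divides $m_i$. So the labels of the second triple are among $F_p$,
$F_2$ and the $L_\ell$ with $\ell\mid(q-1)/d$.

The only possible common label is $F_2$, with $p$ odd. Both lemmas allow arbitrary
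$S$-classes. So we may give the field involutions the sign $1$ in the first triple and
$-1$ in the second.
\end{enumerate}
This completes the proof. \qed

\end{document}
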